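\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
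\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Higher Order Whitney Extension in Arbitrary Step]{Higher Order Whitney Extension for Horizontal Curves in Carnot Groups of Arbitrary Step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{58C25, 53C17, 93B05}
\keywords{Finiteness principle; Whitney extension theorem; Carnot group; Lusin approximation}

\begin{document}

\begin{abstract}
We determine exactly which Carnot groups satisfy the $C^{m,\omega}$ finiteness principle that Pinamonti, Speight and Zimmerman proved for horizontal curves in the Heisenberg group. The answer is a semialgebraic condition on the Lie algebra, which depends on $m$ but not on $\omega$. When it holds, the principle is valid on arbitrary subsets of the line, with $m+2$ points and a linear estimate. The condition holds in all complex Carnot groups, whatever their step, and it fails in some pliable groups. We also extend the $C^{m,\omega}$ Lusin, $C^\infty$ Whitney and $C^\infty$ Lusin theorems to groups satisfying the condition. The $C^\infty$ Whitney theorem turns out to need no area hypothesis.
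\end{abstract}

\maketitle

\section{Introduction}

Whitney described the restrictions of smooth functions to a closed set, first with all derivatives prescribed \cite{W1} and then, on the line, with only the values prescribed \cite{W2}. For the class $C^{m,\omega}(\R)$ his second answer takes the form of a finiteness principle: a function extends as soon as its restrictions to sets of $m+2$ points extend with a common bound. See \cite{BS,Fef} for this point of view and for higher dimensions.

For curves in a Carnot group the extension must also be horizontal, which is a nonlinear constraint. Juillet and Sigalotti \cite{JS} identified the groups in which the $C^1$ extension theorem holds: they are the pliable groups. At higher order, the positive results known to us concern groups of step two. In the first Heisenberg group $\Heis$, extension theorems with prescribed derivatives were obtained for $C^m$ in \cite{PSZ19} and for $C^{m,\omega}$ in \cite{SZ}. They rest on an inequality between an area discrepancy $A$ and a velocity $V$. Shibahara \cite{Shi} proved a $C^m$ theorem in free groups of step two. The problem without prescribed derivatives was studied in $\Heis$ by Zimmerman \cite{Zim}; see also Drake, Israel and Zimmerman \cite{DIZ}, who apply Glaeser refinement to $C^1$ horizontal curves.

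The work closest to ours is that of Pinamonti, Speight and Zimmerman \cite{PSZ}. Their Theorem 3.2 concerns a map $\gamma\colon K\to\Heis$, where $K\subset\R$ is compact and has finitely many isolated points. It produces a horizontal $C^{m,\omega}$ extension if every $m+2$ values of $\gamma$ can be interpolated, with uniform constants, by a $C^{m,\omega}$ curve which satisfies the inequality between $A$ and $V$. The interpolating curves need not be horizontal. We ask in which Carnot groups this theorem is true. The inequality between $A$ and $V$ has a coordinate-free form that makes sense in all of them (Definition \ref{d-disc} and Lemma \ref{l-heis}).

Our main result (Theorem \ref{t-main}) answers this question. The finiteness principle holds in a Carnot group if and only if the group has no \emph{obstruction of order $m$}. An obstruction is a linear functional with a sign property which is a limit of functionals built from the adjoint action along polynomial curves (Definition \ref{d-obs}). Without obstructions, the principle holds on every subset of $\R$, with the optimal number $m+2$ and with a constant depending only on the group and on $m$. With an obstruction, it fails on a compact set that has no isolated points. The same condition characterizes the groups in which the $C^{m,\omega}$ extension theorem with prescribed derivatives holds.

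Our second group of results applies this criterion. There are no obstructions in complex Carnot groups, in groups of step two or medium-fat groups, or in products and quotients of these (Theorem \ref{t-good}). Thus the finiteness principle holds in groups of every step, and every Carnot group embeds in one where it holds. In rank two it holds only in $\R^2$ and $\Heis$ (Proposition \ref{p-bad}). There is a pliable group of dimension eight in which it holds for $m=1$ and fails for all $m\ge2$ (Theorem \ref{t-example}). So the higher order problem has a different answer from the $C^1$ problem.

Finally, we extend the other three main theorems of \cite{PSZ} to groups without obstructions (Theorems \ref{t-lusin}, \ref{t-smooth} and \ref{t-smoothlusin}). Two of them become stronger even in $\Heis$. The area hypothesis disappears from the $C^\infty$ extension theorem, and the $C^\infty$ Lusin theorem becomes a characterization. We do not claim that the absence of obstructions is necessary for these three results.

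The main difficulty is uniformity. After rescaling a gap of the domain, we must adjust the endpoint of a curve by a bounded perturbation, while the curve follows a polynomial of unbounded size. We encode each polynomial by an ideal of one fixed Lie algebra and compactify in a Grassmannian. Similar limits are used for hypoelliptic operators in \cite{AMY}. Three successive degenerations then reduce the problem to homogeneous control systems. These are handled with ideas from geometric control: enlargement of the cone of admissible directions \cite{JK,Agr}, weighted dilations \cite{Sus}, and Krener's rank argument \cite{Kre}. The link between such cones and nonnegative polynomials appears in Agrachev's work \cite{Agr}. The scheme of extending the first layer and then repairing each gap comes from \cite{PSZ19,SZ}.

Section \ref{s-prelim} contains the definitions. Section \ref{s-corr} solves the problem on a single gap, and Section \ref{s-fin} proves the main theorem. Section \ref{s-ex} treats classes of groups. Sections \ref{s-lusin} and \ref{s-smooth} concern Lusin approximation and the class $C^\infty$.

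\section{Preliminaries}\label{s-prelim}

\subsection{Functions on the Line}

We fix an integer $m\ge1$ and a modulus of continuity $\omega$. This is a continuous, increasing, concave function on $[0,\infty)$ that vanishes exactly at $0$. Put
\[
\varphi(t)=t^m\omega(t).
\]
Since $\omega(t)/t$ is nonincreasing, $\varphi(Ct)\le C^{m+1}\varphi(t)$ for $C\ge1$. Since $\varphi(t)/t$ is nondecreasing, $\varphi$ is superadditive. A $C^m$ map $u$ from $\R$ to a Euclidean space is of class $C^{m,\omega}$ if
\[
[u]:=\sup_{x\ne y}\frac{|u^{(m)}(x)-u^{(m)}(y)|}{\omega(|x-y|)}<\infty .
\]
We also fix a smooth $\chi\colon\R\to[0,1]$ equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$.

\begin{lemma}\label{l-euc}
Let $w$ be a $C^m$ map on $\R$.
\begin{enumerate}
\item If $[w]\le M$ and $w$ has $m+1$ zeros, counted with multiplicity, in an interval $J$ of length $\ell$, then $|w^{(n)}|\le M\varphi(\ell)\ell^{-n}$ on $J$ for $0\le n\le m$.
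\item Let $E$ be finite. Suppose $|w^{(m)}(x)-w^{(m)}(y)|\le M\omega(|x-y|)$ whenever $x,y$ both lie in $E$ or both lie in the closure of one component of $\R\setminus E$. Then $[w]\le3M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we may take $w$ scalar. By Rolle's theorem each $w^{(n)}$ has a zero in $J$. This gives the case $n=m$, and the others follow by integration. For (2), cut $[x,y]$ at the first and last points of $E$ that it contains.
\end{proof}

\subsection{Carnot Groups}

Let $\G$ be a Carnot group of step $s$, with identity $e$ and Lie algebra $\fg=\fg_1\oplus\dots\oplus\fg_s$. Thus $\G$ is simply connected, $[\fg_1,\fg_i]=\fg_{i+1}$ and $\fg_{s+1}=0$. Its rank is $\dim\fg_1$. We fix a Euclidean norm on $\fg$. The dilation $\delta_r$ multiplies $\fg_i$ by $r^i$, and $\pi\colon\G\to\fg_1$ is the projection to the first layer. A homomorphism of Lie algebras and the corresponding homomorphism of groups are denoted by the same symbol.

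The \emph{velocity} of a locally absolutely continuous curve $\Gamma$ in a Lie group is its left logarithmic derivative $\Gamma^{-1}\Gamma'$. It obeys the product rule
\begin{equation}\label{e-prod}
(pq)^{-1}(pq)'=\Ad_{q^{-1}}(p^{-1}p')+q^{-1}q'.
\end{equation}
A curve in $\G$ is \emph{horizontal} if its velocity lies in $\fg_1$ almost everywhere. The velocity is then $(\pi\Gamma)'$. For an absolutely continuous $\fg_1$-valued map $u$, let $\hat u_a$ be the horizontal curve with velocity $u'$ and $\hat u_a(a)=e$. We write $\hat u=\hat u_0$.

Regularity of curves refers to exponential coordinates. If $\Gamma$ is horizontal and $[\pi\Gamma]<\infty$, induction on the layers shows that all coordinates of $\Gamma$ are $C^{m,\omega}$ on bounded intervals. Multiplying the velocity by a cutoff gives a horizontal curve of class $C^{m,\omega}$ on $\R$ that agrees with $\Gamma$ near a given compact set. For this reason we estimate only $[\pi\Gamma]$.

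\subsection{Discrepancy}

\begin{definition}\label{d-disc}
Let $u\colon[a,b]\to\fg_1$ be absolutely continuous. For $g\in\G$ let $\|g\|_{u;a,b}$ be the infimum of $\sum_i|Y_i|$ over all finite factorizations
\[
g=\prod_i\exp\big(\Ad_{\hat u_a(t_i)}Y_i\big),\qquad Y_i\in\fg_1,\quad t_i\in[a,b].
\]
The times $t_i$ may occur in any order. If $\gamma$ is a $\G$-valued map defined at $a$ and $b$, its \emph{discrepancy} relative to $u$ is
\[
\cD(u,\gamma;a,b)=\big\|\gamma(a)^{-1}\gamma(b)\,\hat u_a(b)^{-1}\big\|_{u;a,b}.
\]
\end{definition}

In words, $\cD$ is the amount of extra horizontal motion needed to go from $\gamma(a)$ to $\gamma(b)$ when following $u$, forwards or backwards, costs nothing. It vanishes if $\gamma$ is a horizontal curve with projection $u$.

The function $\|\cdot\|_{u;a,b}$ is subadditive under multiplication. It is unchanged by increasing affine changes of parameter, and $\|\delta_rg\|_{ru;a,b}=r\|g\|_{u;a,b}$. Every $g$ is a finite product of elements $\exp Y_i$, with $Y_i\in\fg_1$ and $\sum|Y_i|$ at most a constant times the homogeneous norm of $g$ \cite[Lemma 1.40]{FS}. Taking all $t_i=a$, we see that $\|g\|_{u;a,b}$ is finite and
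\begin{equation}\label{e-holder}
\|g\|_{u;a,b}\le C|\log g|^{1/s}\qquad\text{if }|\log g|\le1 .
\end{equation}

\begin{definition}\label{d-cond}
Let $E\subset\R$. A map $\gamma\colon E\to\G$ satisfies the \emph{$(m+2)$-point condition with constant $M>0$} if, for every $X\subset E$ with $\#X\le m+2$, there is $u_X\colon\R\to\fg_1$ such that $u_X=\pi\gamma$ on $X$, $[u_X]\le M$, and
\[
\cD(u_X,\gamma;a,b)\le M\varphi(b-a)\qquad\text{for all }a<b\text{ in }X.
\]
\end{definition}

We now compare this with the hypothesis in \cite{PSZ}. There $\Heis=\R^3$, and $\Gamma=(f,g,h)$ is horizontal when $h'=2(f'g-g'f)$. The quantities $A=A(\Gamma;a,b)$ and $V=V_\omega(\Gamma;a,b)$ are left invariant. If $\Gamma(a)=e$, $\eps=\varphi(b-a)$, and $P=(P_1,P_2)$ is the Taylor polynomial of order $m$ of $u=(f,g)$ at $a$, they are
\[
A=h(b)-2\int_a^b(P_1'P_2-P_2'P_1),\qquad V=\eps^2+\eps\int_a^b(|P_1'|+|P_2'|).
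\]

\begin{lemma}\label{l-heis}
In $\Heis$, suppose $[u]\le M$. The inequalities $|A|\le C_1V$ and $\cD(u,\Gamma;a,b)\le C_2\varphi(b-a)$ imply one another. Each constant can be chosen in terms of the other, $m$ and $M$.
\end{lemma}

\begin{proof}
Assume $\Gamma(a)=e$. Put $\rho=\max_{[a,b]}|u|$ and $A_0=h(b)-2\int_a^b(f'g-g'f)$. We have $\int_a^b|u'-P'|\le M\eps$. Since $P(a)=0$, the quantities $\int_a^b|P'|$ and $\max_{[a,b]}|P|$ are comparable. Hence $V$ is comparable to $\eps^2+\eps\rho$, and $|A-A_0|\le C(\eps^2+\eps\rho)$.

Next, $\cD=\|(0,0,A_0)\|_{u;a,b}$ and $\Ad_{\hat u_a(t)}Y=Y+[u(t),Y]$. A product as in Definition \ref{d-disc} with $\sum|Y_i|=r$ has third coordinate $O(r^2+r\rho)$. Conversely, one group commutator and one product $\exp(Y+[u(t),Y])\exp(-Y)$ yield any central element of size at most $r^2+r\rho$ at cost $O(r)$. The lemma follows.
\end{proof}

\subsection{Obstructions}

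Let $d=ms$. Let $\ff$ be the free nilpotent Lie algebra of step $s$ generated by the vector space
\[
\ff_1=\fg_1\oplus D\fg_1\oplus\dots\oplus D^d\fg_1,
\]
a sum of $d+1$ copies of $\fg_1$. We regard $D$ as the derivation of $\ff$ that shifts each copy to the next and kills the last. Let $\ff_{k,j}$ be spanned by the brackets of $k$ generators $D^{a_1}Y_1,\dots,D^{a_k}Y_k$ with $a_1+\dots+a_k=j$. The automorphism $\delta_{\alpha,\beta}$ multiplies $\ff_{k,j}$ by $\alpha^k\beta^j$, and
\begin{equation}\label{e-comm}
\delta_{\alpha,\beta}\,e^{tD}=e^{\beta tD}\delta_{\alpha,\beta}.
\end{equation}
We call $j/k$ the \emph{slope} of $\ff_{k,j}$. For $\sigma>0$, the components of slope less than, equal to, and greater than $\sigma$ span subalgebras $\ff^{<\sigma}$, $\ff^{\sigma}$ and $\ff^{>\sigma}$.

Let $\mathcal P_m$ be the space of $\fg_1$-valued polynomials of degree at most $m$. For $P\in\mathcal P_m$ and $Y\in\fg_1$, the map $t\mapsto\Ad_{\hat P(t)}Y$ is a polynomial of degree at most $d$. So there is a unique homomorphism $\theta_P\colon\ff\to\fg$ with
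\[
\theta_P(e^{tD}Y)=\Ad_{\hat P(t)}Y\qquad(t\in\R,\ Y\in\fg_1),
\]
and it is surjective. If $\alpha,\beta>0$ and $Q(t)=\alpha^{-1}P(a+\beta t)$, then $\hat P(a+\beta t)=\hat P(a)\,\delta_\alpha\hat Q(t)$. Checking on generators gives
\begin{equation}\label{e-equiv}
\theta_P\circ e^{aD}\circ\delta_{\alpha,\beta}=\Ad_{\hat P(a)}\circ\,\delta_\alpha\circ\theta_Q .
\end{equation}

\begin{definition}\label{d-obs}
Let $k,j\ge1$ and $\sigma=j/k$. A nonzero $\mu\in\ff^*$ is \emph{one-sided of type $(k,j)$} if
\begin{enumerate}
\item $\mu$ vanishes on $[\ff^\sigma,\ff^\sigma]$ and on all components other than $\ff_{k,j}$, and
\item the following polynomial does not change sign on $\ff^{<\sigma}$:
\[
p_\mu(Z)=\mu\Big(DZ+\tfrac1{2!}[Z,DZ]+\tfrac1{3!}[Z,[Z,DZ]]+\cdots\Big).
\]
\end{enumerate}
An \emph{obstruction of order $m$} for $\G$ is a one-sided functional of the form $\lim_\nu\lambda_\nu\circ\theta_{P_\nu}$, where $\lambda_\nu\in\fg^*$ and $P_\nu\in\mathcal P_m$.
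\end{definition}

Only finite-dimensional spaces and polynomial maps occur in this definition. By the Tarski--Seidenberg theorem, the existence of an obstruction of order $m$ is a semialgebraic condition on the structure constants of $\fg$. It is decidable when these are algebraic numbers. Proposition \ref{p-quad} gives a more explicit form in step at most four.

\section{Correction of Endpoints}\label{s-corr}

The aim of this section is Proposition \ref{p-corr}, which removes a discrepancy of size $\eps$ by a smooth perturbation of size $O(\eps)$.

Let $\F$ be the simply connected group with Lie algebra $\ff$. For a \emph{control} $c\in L^1([0,1],\fg_1)$, let $q_c$ be the curve in $\F$ with $q_c(0)=e$ and velocity $e^{tD}c(t)$. Put $\cE(c)=q_c(1)$. In exponential coordinates $\cE$ is a continuous polynomial map on $L^1$. By \eqref{e-prod},
\begin{equation}\label{e-var}
t\mapsto\theta_P(q_c(t))\,\hat P(t)\quad\text{is the horizontal curve from $e$ with velocity }P'+c .
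\end{equation}
For an ideal $\ii\subset\ff$, let $\cE_\ii$ be the composition of $\cE$ with the projection to $N=\F/\exp\ii$. A \emph{regular loop} for $\ii$ is a control $c\in C_c^\infty((0,1),\fg_1)$ such that $\cE_\ii(c)=e$ and the differential of $\cE_\ii$ at $c$ is surjective on $C_c^\infty((0,1),\fg_1)$.

\subsection{Invariant Ideals}

Call an ideal $\ii$ \emph{invariant} if it is preserved by $D$ and by all $\delta_{\alpha,\beta}$. Then $\fn=\ff/\ii$ is the direct sum of the images $\fn_{k,j}$ of the $\ff_{k,j}$. We use the same letter for a vector of $\fg_1$ and for its image in $\fn_{1,0}$. Form the Lie algebra
\[
\fl=\R T\oplus\fn,\qquad [T,Z]=DZ,
\]
and give $T$ bidegree $(0,1)$, so that $\delta_{\alpha,\beta}T=\beta T$. This algebra is positively graded by $k+j$, hence nilpotent. Let $L\supset N$ be its simply connected group.

Given $\sigma>0$, split $\fl=\fl_+\oplus\fl_0\oplus\fl_-$ according to the sign of $j-\sigma k$. Let $L_+,L_0,L_-$ be the corresponding subgroups. Note that $T\in\fl_+$ and $\fn_{1,0}\subset\fl_-$. If $\mu\in\ff^*$ vanishes on $\ii$, we regard it as a functional on $\fl$ with $\mu(T)=0$. Then
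\begin{equation}\label{e-p}
\mu(e^{\ad Z}T)=-p_\mu(Z)\qquad(Z\in\fl_-).
\end{equation}

\begin{lemma}\label{l-mono}
Let $\mu$ be one-sided of type $(k,j)$. Then $\mu\circ D=0$, the polynomial $p_\mu$ is not identically zero on $\ff^{<j/k}$, and $k$ is even.

Moreover, let $\fk$ be the largest ideal contained in $\ker\mu$. There are $h_*\in\exp[\ff,\ff]$ and a continuous function $\Phi$ on $\F$, constant on the cosets of $\exp\fk$, such that
\[
\Phi(h_*)<0\le\Phi(\cE(c))\qquad\text{for every control }c.
\]
\end{lemma}

\begin{proof}
Put $\sigma=j/k$. Replacing $\mu$ by $-\mu$ if necessary, assume $p_\mu\le0$ on $\ff^{<\sigma}$. On $\ff_{k,j-1}$ the polynomial $p_\mu$ equals the linear function $\mu\circ D$, which must therefore vanish. Hence $\mu\circ D=0$ on $\ff$. It follows that the automorphisms $e^{tD}$ and $\delta_{\alpha,\beta}$ preserve $\ker\mu$, so $\fk$ is invariant. We use the notation above with $\ii=\fk$.

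Multiplication $L_+\times L_0\times L_-\to L$ is a diffeomorphism. Indeed, in exponential coordinates each component is the identity plus a polynomial in components of smaller degree $k+j$. Define
\[
F(g_+g_0g_-)=\mu(\log g_0).
\]
Then $dF_e=\mu$, and $F$ is invariant under right multiplication by $L_-$. The group $L_0$ normalizes $L_+$, and $\mu\circ\log$ is a homomorphism on $L_0$. Hence $F(hg)=F(h)+F(g)$ for $h\in L_+L_0$. Consequently
\[
F(g\exp tU)=F(g)+F(\exp(t\Ad_{g_-}U))\qquad(U\in\fl).
\]
So the derivative of $F$ at $g$ along the left invariant field $U$ is $\mu(\Ad_{g_-}U)$. It is zero for $U\in\fn_{1,0}$, and it is $-p_\mu(\log g_-)\ge0$ for $U=T$.

Since $T$ and $\fn_{1,0}$ generate $\fl$ and $F$ is not constant, $p_\mu$ is not identically zero. As $p_\mu(\delta_{-1,1}Z)=(-1)^kp_\mu(Z)$, the integer $k$ is even.

Let a bar denote the projection $\F\to N$, and put $\Phi(h)=F(\bar h\exp T)$. The curve $\bar q_c(t)\exp(tT)$ has velocity $c(t)+T$, so $F$ is nondecreasing along it. Thus $\Phi(\cE(c))\ge0$. Finally choose $Z\in\ff_{k,j}$ with $\mu(Z)=-1$, and let $h_*=\exp(e^DZ)$. Then $h_*\in\exp[\ff,\ff]$ because $k\ge2$, and $\Phi(h_*)=F(\exp T\exp\bar Z)=-1$.
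\end{proof}

The next lemma is a converse.

\begin{lemma}\label{l-inv}
If no one-sided functional vanishes on the invariant ideal $\ii$, then $\ii$ has a regular loop.
\end{lemma}

\begin{proof}
Let $\cS\subset L$ be the closure of the semigroup generated by $\exp\fn_{1,0}$ and by $\exp(tT)$, $t\ge0$. Put
\[
\cW=\{U\in\fl:\exp(tU)\in\cS\text{ for all }t\ge0\}.
\]
By the Trotter product formula, $\cW$ is a closed convex cone. Its edge $\fh=\cW\cap(-\cW)$ is the Lie algebra of the closed subgroup $\cS\cap\cS^{-1}$. The cone $\cW$ contains $T$. It is preserved by $e^{\ad Z}$ for $Z\in\fh$ and by $\delta_{\alpha,\beta}$ for $\alpha,\beta>0$.

\smallskip
\emph{Step 1: $N\subset\cS$.} Order the pairs $(k,j)$ by slope, and pairs of equal slope by $k$. Suppose $(k,j)$ is the first pair with $\fn_{k,j}\not\subset\fh$. Then $j\ge1$, since $\fh$ is a subalgebra containing $\fn_{1,0}$. Take $\sigma=j/k$, so that $\fl_-\subset\fh$.

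For $Z\in\fl_-$ we have $e^{\ad Z}T\in\cW$. We perform three operations on this vector, none of which leaves $\cW$. First subtract its components in $\fn$ that precede $(k,j)$; these lie in $\fh$. Next apply $\delta_{\beta^{-\sigma},\beta}$ and let $\beta\to0$, which removes the part in $\fl_+$. Then apply $\alpha^{-k}\delta_{\alpha,1}$ and let $\alpha\to0$. We conclude that the $(k,j)$ component of $e^{\ad Z}T$ lies in $\cW$.

The closed convex cone $\cW\cap\fn_{k,j}$ is not all of $\fn_{k,j}$. Hence some nonzero $\mu\in\fn_{k,j}^*$ is nonnegative on it. Extend $\mu$ by zero to the other components. The $(k,j)$ component of $[\fl_0,\fl_0]$ is spanned by brackets of earlier components. It therefore lies in $\fh$, and $\mu$ vanishes on it. By \eqref{e-p}, the pullback of $\mu$ to $\ff$ is one-sided, contrary to the hypothesis. Thus $\fn\subset\fh$.

\smallskip
\emph{Step 2: the image of $C_c^\infty((\frac12,1),\fg_1)$ under $\cE_\ii$ is dense in $N$.} By Step 1, each point of $N$ is a limit of products
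\[
\exp(e^{t_1D}Y_1)\cdots\exp(e^{t_pD}Y_p)\exp(\tau T),\qquad 0\le t_1\le\dots\le t_p\le\tau .
\]
Necessarily $\tau\to0$, so the last factor can be dropped. Applying the automorphism $e^{3D/4}$ shows that the products of this kind with $\frac12<t_1\le\dots\le t_p<1$ are dense. Each of them is a limit of endpoints of the required controls: separate the times slightly, and use a narrow bump with integral $Y_i$ at $t_i$.

\smallskip
\emph{Step 3: the loop.} Restrict $\cE_\ii$ to $C_c^\infty((0,\frac12),\fg_1)$, and choose a control at which its differential has maximal rank $r$. A small $r$-dimensional family through this control, supported in some $(0,b)$ with $b<\frac12$, parametrizes an $r$-dimensional submanifold $\mathcal M\subset N$. By maximality, at each member of the family the image of the differential is the tangent space of $\mathcal M$.

A variation $c$ supported in $(b,\frac12)$ moves the endpoint along the left invariant field $\int e^{tD}c(t)\,dt$. These fields are therefore tangent to $\mathcal M$. They exhaust the image of $\ff_1$, which generates $\fn$. Hence $r=\dim N$ and $\mathcal M$ is open. By Step 2, some smooth control supported in $(\frac12,1)$ has its endpoint in $\mathcal M^{-1}$. Its sum with the appropriate member of the family is a regular loop.
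\end{proof}

\subsection{Uniformity}

Let $\Sigma$ be the closure of $\{\ker\theta_P:P\in\mathcal P_m\}$ in the Grassmannian of subspaces of $\ff$ of codimension $\dim\G$. This is a compact set of ideals. Fix a left invariant Riemannian distance $\operatorname{dist}$ on $\F$.

\begin{lemma}\label{l-stable}
Suppose $\ii_0\in\Sigma$ has a regular loop. There are a neighborhood $\mathcal U$ of $\ii_0$ in $\Sigma$, a number $\eta>0$, and a bounded subset $\mathcal C$ of a finite-dimensional subspace of $C_c^\infty((0,1),\fg_1)$ with the following properties.
\begin{enumerate}
\item Every $\ii\in\mathcal U$ has a regular loop.
\item If $\ii\in\mathcal U$, $\operatorname{dist}(h,e)\le\eta$ and $\|c_1\|_{L^1}\le\eta$, then $h^{-1}\cE(c_1+c)\in\exp\ii$ for some $c\in\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an affine family $c^z\in C_c^\infty((0,1),\fg_1)$, $z\in\R^{\dim\G}$, such that $c^0$ is the regular loop and $z\mapsto\cE_{\ii_0}(c^z)$ is a local diffeomorphism at $0$. Fix a linear complement of $\ii_0$. For $\ii$ near $\ii_0$, let $\Pi_\ii$ be the projection onto this complement along $\ii$. The map
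\[
H(z;\ii,h,c_1)=\Pi_\ii\log\big(h^{-1}\cE(c_1+c^z)\big)
\]
and its derivative $\partial_zH$ are continuous in all variables. At $(0;\ii_0,e,0)$ the map vanishes and $\partial_zH$ is invertible. For all nearby $(\ii,h,c_1)$, the implicit function theorem with continuous parameters gives a zero $z$ with $|z|\le1$ at which $\partial_zH$ is invertible. This proves (2), and the case $h=e$, $c_1=0$ proves (1).
\end{proof}

\begin{lemma}\label{l-all}
If $\G$ has no obstruction of order $m$, every ideal in $\Sigma$ has a regular loop.
\end{lemma}

\begin{proof}
Let $\Sigma'\subset\Sigma$ consist of the ideals without a regular loop. It is closed by Lemma \ref{l-stable}. Let $\psi=e^{aD}\delta_{\alpha,\beta}$, where $\alpha,\beta>0$ and $[a,a+\beta]\subset[0,1]$. By \eqref{e-equiv}, $\psi^{-1}$ preserves $\Sigma$. The control $\tilde c(t)=\alpha\beta^{-1}c((t-a)/\beta)$, extended by zero, satisfies $\cE(\tilde c)=\psi(\cE(c))$. So a regular loop for $\psi^{-1}\ii$ gives one for $\ii$. Hence
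\begin{equation}\label{e-zoom}
\psi^{-1}\Sigma'\subset\Sigma' .
\end{equation}

Suppose $\ii\in\Sigma'$, and set
\[
\ii_1=\lim_{\alpha\to0}\delta_{\alpha,1}^{-1}\ii,\qquad
\ii_2=\lim_{\beta\to0}\delta_{1,\beta}^{-1}\ii_1,\qquad
\ii_3=\lim_{\tau\to\infty}e^{-\tau D}\ii_2 .
\]
The limits exist because the Pl\"ucker coordinates are Laurent polynomials in the parameters. Each limit is fixed by the one-parameter group used to define it. Since the dilations commute, $\ii_2$ is fixed by all $\delta_{\alpha,\beta}$. By \eqref{e-comm} so is $\ii_3$. Thus $\ii_3$ is invariant.

By \eqref{e-zoom}, $\ii_1$ and $\ii_2$ lie in $\Sigma'$. For $\tau>0$ take $\alpha=1$, $\beta=1/(1+\tau)$ and $a=\tau\beta$. Then $\psi=\delta_{1,\beta}e^{\tau D}$, so $e^{-\tau D}\ii_2=\psi^{-1}\ii_2\in\Sigma'$. Therefore $\ii_3\in\Sigma'$.

By Lemma \ref{l-inv}, a one-sided functional $\mu$ vanishes on $\ii_3$. Write $\ii_3=\lim\ker\theta_{P_\nu}$. The annihilators converge as well, so $\mu$ is a limit of functionals vanishing on $\ker\theta_{P_\nu}$. These have the form $\lambda_\nu\circ\theta_{P_\nu}$. So $\mu$ is an obstruction, a contradiction.
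\end{proof}

\begin{proposition}\label{p-corr}
Suppose $\G$ has no obstruction of order $m$. There are constants $C_n=C_n(\G,m)$ with the following property. Let $\eps>0$ and $P\in\mathcal P_m$, and let $u,v\colon[a,b]\to\fg_1$ be absolutely continuous. Let $\gamma(a),\gamma(b)\in\G$ project to $u(a),u(b)$. Assume
\[
\int_a^b|u'-P'|\le\eps,\qquad\int_a^b|v'-P'|\le\eps,\qquad\cD(v,\gamma;a,b)\le\eps .
\]
Then there is $w\in C_c^\infty((a,b),\fg_1)$ such that the horizontal curve starting at $\gamma(a)$ with velocity $u'+w'$ ends at $\gamma(b)$, and
\[
|w^{(n)}|\le C_n\,\eps\,(b-a)^{-n}\qquad\text{for all }n\ge0.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l-all}, finitely many of the neighborhoods in Lemma \ref{l-stable} cover $\Sigma$. So conclusion (2) of that lemma holds for all $\ii\in\Sigma$ with a single $\eta$ and a single $\mathcal C$. After a change of parameter, a left translation and a dilation, we may assume that $[a,b]=[0,1]$, that $\gamma(0)=e$, and that $\eps\le1$ is a small constant depending only on $\G$ and $m$.

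Let $q=q_{v'-P'}$. Then $\operatorname{dist}(q(t),e)\le C\eps$, and $\hat v=\theta_P(q)\hat P$ by \eqref{e-var}. Write
\[
\gamma(1)=\Big(\prod_i\exp(\Ad_{\hat v(t_i)}Y_i)\Big)\hat v(1),\qquad\sum_i|Y_i|\le2\eps,
\]
and put
\[
h=\Big(\prod_i\exp(\Ad_{q(t_i)}e^{t_iD}Y_i)\Big)q(1)\in\F .
\]
Then $\gamma(1)=\theta_P(h)\hat P(1)$ and $\operatorname{dist}(h,e)\le C\eps$, with $C$ independent of $P$.

For small $\eps$ we may apply Lemma \ref{l-stable}(2) with $\ii=\ker\theta_P$ and $c_1=u'-P'$. We obtain $c\in\mathcal C$ with $\theta_P(\cE(c_1+c))=\theta_P(h)$. By \eqref{e-var}, the curve from $e$ with velocity $u'+c$ ends at $\gamma(1)$. Projecting to $\fg_1$ gives $\int_0^1c=0$. Hence $w(t)=\int_0^tc$ has compact support in $(0,1)$. Each of its derivatives is bounded in terms of $\mathcal C$. Undoing the rescaling gives the stated estimate.
\end{proof}

\section{The $C^{m,\omega}$ Finiteness Principle}\label{s-fin}

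The main theorem will follow from three lemmas. The first passes from one gap to many.

\begin{lemma}\label{l-gaps}
Suppose $\G$ has no obstruction of order $m$. Let $\gamma\colon E\to\G$ and $u\colon\R\to\fg_1$ satisfy $u=\pi\gamma$ on $E$ and $[u]\le M$. Assume that for all $a<b$ in $E$ there is an absolutely continuous $v\colon[a,b]\to\fg_1$ with
\begin{equation}\label{e-v}
\int_a^b|u'-v'|\le M\varphi(b-a),\qquad\cD(v,\gamma;a,b)\le M\varphi(b-a).
\end{equation}
Then there is a horizontal $\Gamma\colon\R\to\G$ with $\Gamma|_E=\gamma$, $[\pi\Gamma]\le C(\G,m)M$, and $(\pi\Gamma)^{(n)}=u^{(n)}$ on $E$ for $n\le m$. If $E$ is finite, \eqref{e-v} is needed only for consecutive points.
\end{lemma}

\begin{proof}
Let $E$ be finite, let $a<b$ be consecutive points, and put $\ell=b-a$. Let $P$ be the Taylor polynomial of order $m$ of $u$ at $a$. By Lemma \ref{l-euc}(1), Proposition \ref{p-corr} applies with $\eps=2M\varphi(\ell)$. Let $w$ be the sum of the resulting perturbations over all gaps. It vanishes near $E$, and for $x,y\in[a,b]$,
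\[
|w^{(m)}(x)-w^{(m)}(y)|\le CM\frac{\omega(\ell)}{\ell}|x-y|\le CM\omega(|x-y|).
\]
So $[w]\le CM$ by Lemma \ref{l-euc}(2). The horizontal curve with velocity $u'+w'$ that agrees with $\gamma$ at $\min E$ is the required extension.

For general $E$, fix $x_0\in E$. Consider the horizontal curves $\Gamma$ with $[\pi\Gamma]\le CM$ that have the required value and derivatives at $x_0$. By the Arzel\`a--Ascoli theorem they form a compact set for locally uniform convergence of $\Gamma$ and of $(\pi\Gamma)^{(n)}$, $n\le m$. The requirement at any point of $E$ defines a closed subset. By the finite case these subsets have the finite intersection property, so they have a common element.
\end{proof}

The second lemma holds in every Carnot group. It selects interpolation points by a nearest-point procedure, like the one used for scalar functions by Shvartsman \cite{Shv}.

\begin{lemma}\label{l-select}
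Let $E$ be finite, and let $\gamma\colon E\to\G$ satisfy the $(m+2)$-point condition with constant $M$. Then there is $u$ which satisfies the assumptions on $u$ in Lemma \ref{l-gaps} for consecutive points, with $C(m)M$ in place of $M$.
\end{lemma}

\begin{proof}
If $\#E\le m+2$, take $u=v=u_E$. Otherwise define a set $S(x)$ of $m+1$ consecutive points for each $x\in E$ as follows. Start from $\{x\}$, and $m$ times adjoin the remaining point of $E$ nearest to the current set. In case of a tie take the left point.

Let $a<b$ be any two points of $E$, and put $\ell=b-a$. We claim that, whenever $X,X'\subset S(a)\cup S(b)$ have $m+1$ points each,
\begin{equation}\label{e-close}
|(u_X-u_{X'})^{(n)}|\le CM\varphi(\ell)\ell^{-n}\quad\text{on }[a,b],\qquad 0\le n\le m .
\end{equation}
Let $R$ be the largest block of consecutive points of $E$ that contains $a,b$ and in which neighbors are at distance at most $\ell$. A procedure started in $R$ cannot leave $R$ before exhausting it. If $\#R\le m+1$, the procedures started at $a$ and at $b$ both pass through the set $R$. Then $S(a)=S(b)$, so $X=X'$.

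If $\#R>m+1$, both $S(a)$ and $S(b)$ lie in $R$, and hence in $J=[a-m\ell,b+m\ell]$. Suppose first that $X$ and $X'$ differ in one point. Then $u_X-u_{X\cup X'}$ and $u_{X'}-u_{X\cup X'}$ each have $m+1$ zeros in $J$, and Lemma \ref{l-euc}(1) gives \eqref{e-close}. The general case requires at most $m+1$ such exchanges. This proves the claim.

For consecutive $a<b$ define
\[
u(t)=u_{S(a)}(t)+\chi\Big(\frac{t-a}{b-a}\Big)\big(u_{S(b)}(t)-u_{S(a)}(t)\big),\qquad t\in[a,b].
\]
On the two unbounded intervals use $u_{S(\min E)}$ and $u_{S(\max E)}$. Near each $x\in E$ we have $u=u_{S(x)}$, so $u$ is $C^m$ and equals $\pi\gamma$ on $E$.

We check that $|u^{(m)}(x)-u^{(m)}(y)|\le CM\omega(|x-y|)$ in the cases listed in Lemma \ref{l-euc}(2). For $x,y\in E$ this follows from $[u_{S(x)}]\le M$ and \eqref{e-close} with $n=m$. For $x,y$ in one closed gap of length $\ell$, the Leibniz rule and \eqref{e-close} give the bound
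\[
CM\omega(|x-y|)+CM\frac{\omega(\ell)}{\ell}|x-y|\le CM\omega(|x-y|).
\]
The unbounded intervals are immediate. Hence $[u]\le CM$.

Finally, for consecutive $a<b$ choose $X\subset S(a)\cup S(b)$ with $m+1$ points, including $a$ and $b$. By \eqref{e-close} and Definition \ref{d-cond}, $v=u_X$ satisfies \eqref{e-v} with constant $CM$.
\end{proof}

The third lemma turns an obstruction into a counterexample.

\begin{lemma}\label{l-counter}
Suppose $\G$ has an obstruction of order $m$. There are a compact set $K$ without isolated points, a $C^{m,\omega}$ curve $\Gamma_0\colon\R\to\G$ and $M>0$ such that
\begin{equation}\label{e-K}
\cD(\pi\Gamma_0,\Gamma_0;a,b)\le M\varphi(b-a)\qquad\text{for all }a<b\text{ in }K,
\end{equation}
but no horizontal curve $\Gamma$ with $[\pi\Gamma]<\infty$ agrees with $\Gamma_0$ on $K$.
\end{lemma}

\begin{proof}
Let $\mu=\lim\lambda_\nu\circ\theta_{P_\nu}$ be the obstruction, and take $\fk,h_*,\Phi$ from Lemma \ref{l-mono}. Passing to a subsequence, assume $\ker\theta_{P_\nu}\to\ii$. Then $\ii$ is an ideal in $\ker\mu$, so $\ii\subset\fk$. Put $g_\nu=\theta_{P_\nu}(h_*)$, and note that $\pi(g_\nu)=0$.

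\smallskip
\emph{Construction.} Let $x_\nu=1-2^{-\nu}$, $\nu\ge1$. Choose smooth cutoffs $\psi_\nu$, equal to $1$ near $x_\nu$, with disjoint supports in $(0,1)$. For small $\ell_\nu>0$ put $I_\nu=(x_\nu,x_\nu+\ell_\nu)$, $\eps_\nu=\varphi(\ell_\nu)$, and
\[
u(t)=\sum_\nu\psi_\nu(t)\,\eps_\nu P_\nu\Big(\frac{t-x_\nu}{\ell_\nu}\Big),\qquad
Z_\nu=\Ad_{\hat u(x_\nu)}\delta_{\eps_\nu}\log g_\nu .
\]
We have $\varphi(\ell)\ell^{-n}\to0$ as $\ell\to0$ for $n\le m$. So we can require that $\psi_\nu=1$ on $I_\nu$ and that the $\nu$th summand has $C^{m+1}$ norm at most $2^{-\nu}$. Then $\hat u$ stays in a compact set independent of these choices. Since $\pi(g_\nu)=0$, we have $|Z_\nu|\le C\eps_\nu^2|\log g_\nu|$ once $\eps_\nu\le1$. As $\varphi(\ell)^2=o(\ell^{m+1})$, we can also require $|Z_\nu|\le2^{-\nu}\ell_\nu^{m+1}$.

Let $\zeta$ be the curve in $\G$ with $\zeta(0)=e$ and velocity $\sum_\nu\ell_\nu^{-1}\chi'((t-x_\nu)/\ell_\nu)Z_\nu$. This series converges in $C^m$. Put
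\[
\Gamma_0=\zeta\,\hat u,\qquad K=[0,1]\setminus\bigcup_\nu I_\nu .
\]
The set $K$ has no isolated points, and $\pi\Gamma_0=u$. The curve $\Gamma_0$ is $C^{m+1}$ and is locally constant outside $[0,1]$, so it is $C^{m,\omega}$.

\smallskip
\emph{Verification of \eqref{e-K}.} For $a<b$ in $K$,
\begin{equation}\label{e-factors}
\Gamma_0(a)^{-1}\Gamma_0(b)\,\hat u_a(b)^{-1}=\prod_{I_\nu\subset[a,b]}\hat u_a(x_\nu)\,\delta_{\eps_\nu}(g_\nu)\,\hat u_a(x_\nu)^{-1}.
\end{equation}
The vectors $e^{tD}Y$ with $t\in[0,1]$ and $Y\in\fg_1$ generate $\ff$. By Chow's theorem, $h_*$ is a finite product $\prod_i\exp(e^{t_iD}Y_i)$ with $t_i\in[0,1]$. Put $M=\sum_i|Y_i|$. For $t\in[0,1]$ we have $\hat u_a(x_\nu+\ell_\nu t)=\hat u_a(x_\nu)\,\delta_{\eps_\nu}\hat P_\nu(t)$. So the $\nu$th factor in \eqref{e-factors} equals
\[
\prod_i\exp\big(\Ad_{\hat u_a(x_\nu+\ell_\nu t_i)}\eps_\nu Y_i\big).
\]
By subadditivity, the discrepancy is at most $M\sum_{I_\nu\subset[a,b]}\varphi(\ell_\nu)\le M\varphi(b-a)$. When the product is infinite, its tails are negligible by \eqref{e-holder}.

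\smallskip
\emph{Nonexistence of an extension.} Suppose $\Gamma$ is such an extension, and let $v=\pi\Gamma$. The map $v-u$ vanishes on an interval ending at $x_\nu$. By Lemma \ref{l-euc}(1), the controls
\[
c_\nu(t)=\ell_\nu\eps_\nu^{-1}(v-u)'(x_\nu+\ell_\nu t),\qquad t\in[0,1],
\]
are uniformly bounded. The curve $t\mapsto\delta_{1/\eps_\nu}(\Gamma(x_\nu)^{-1}\Gamma(x_\nu+\ell_\nu t))$ has velocity $P_\nu'+c_\nu$. By \eqref{e-factors} it ends at $g_\nu\hat P_\nu(1)$. So \eqref{e-var} gives
\[
\log\big(h_*^{-1}\cE(c_\nu)\big)\in\ker\theta_{P_\nu}.
\]
A subsequence of $\cE(c_\nu)$ converges to some $h\in\F$, and $h_*^{-1}h\in\exp\ii\subset\exp\fk$. Therefore $0\le\Phi(h)=\Phi(h_*)<0$, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t-main}
Let $\G$ be a Carnot group, let $m\ge1$, and let $\omega$ be a modulus of continuity. The following are equivalent.
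\begin{enumerate}
\item $\G$ has no obstruction of order $m$.
\item There is $C$ such that, for every $E\subset\R$, every map $\gamma\colon E\to\G$ satisfying the $(m+2)$-point condition with constant $M$ has a horizontal extension $\Gamma\colon\R\to\G$ with $[\pi\Gamma]\le CM$.
\item There is $C$ with the following property. Let $E\subset\R$, $\gamma\colon E\to\G$ and $u\colon\R\to\fg_1$ satisfy $u=\pi\gamma$ on $E$, $[u]\le M$, and $\cD(u,\gamma;a,b)\le M\varphi(b-a)$ for all $a<b$ in $E$. Then $\gamma$ has a horizontal extension $\Gamma$ with $[\pi\Gamma]\le CM$ and $(\pi\Gamma)^{(n)}=u^{(n)}$ on $E$ for $n\le m$.
\item If $K\subset\R$ is compact without isolated points and a $C^{m,\omega}$ curve $\Gamma_0$ satisfies \eqref{e-K} for some $M$, then a horizontal $C^{m,\omega}$ curve agrees with $\Gamma_0$ on $K$.
\end{enumerate}
The constants in \textup{(2)} and \textup{(3)} can be chosen to depend only on $\G$ and $m$.
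\end{theorem}

\begin{proof}
Assume (1). Lemma \ref{l-gaps} with $v=u$ gives (3). Lemmas \ref{l-select} and \ref{l-gaps} give (2) for finite $E$. For infinite $E$, fix $m+1$ of its points. The horizontal curves with $[\pi\Gamma]\le CM$ that agree with $\gamma$ at these points form a compact set. This follows from Lemma \ref{l-euc}(1), applied to $\pi\Gamma$ minus its interpolation polynomial, and the Arzel\`a--Ascoli theorem. The finite intersection argument of Lemma \ref{l-gaps} now gives (2).

Each of (2) and (3) implies (4), on taking $u_X=\pi\Gamma_0$ or $u=\pi\Gamma_0$. Lemma \ref{l-counter} shows that (4) implies (1).
\end{proof}

\begin{remark}
In every Carnot group, the restriction of a horizontal curve with $[\pi\Gamma]\le M$ satisfies the $(m+2)$-point condition with constant $M$. So (2) characterizes the traces of horizontal curves and gives the best seminorm of an extension up to a constant factor. The number $m+2$ cannot be lowered. Indeed, let $\gamma(t)=\exp(f(t)Y)$ with $0\ne Y\in\fg_1$ and $f$ arbitrary. Any $m+1$ values of $\gamma$ are interpolated by a horizontal curve with $[\pi\Gamma]=0$.
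\end{remark}

\begin{remark}
By Lemma \ref{l-heis} and Theorem \ref{t-good} below, (2) contains \cite[Theorem 3.2]{PSZ} and removes its hypothesis on isolated points. Statement (2) also implies the weaker finiteness principle in which every $m+2$ values are assumed to have a \emph{horizontal} interpolant with $[\pi\Gamma_X]\le M$. We do not claim that (1) is necessary for that weaker principle.
\end{remark}

\section{Groups With and Without Obstructions}\label{s-ex}

We begin with two observations. First, suppose $\mu$ is one-sided, $R\in GL(\fg_1)$, and $\widetilde R$ is the automorphism of $\ff$ given by $D^aY\mapsto D^aRY$. Then
\begin{equation}\label{e-sym}
\mu\circ\widetilde R\ne-\mu .
\end{equation}
Otherwise $p_\mu(\widetilde RZ)=-p_\mu(Z)$, and $p_\mu$ would vanish on $\ff^{<\sigma}$, contrary to Lemma \ref{l-mono}.

Second, one-sided functionals pull back to one-sided functionals under surjective homomorphisms that respect $D$ and the bigrading. Deleting surplus generators is such a homomorphism and is compatible with the maps $\theta_P$. So an obstruction of order $m$ gives one of every larger order. A graded surjection $\fg\to\fg'$ also induces such a homomorphism $\ff\to\ff'$. Lifting the polynomials $P_\nu$ shows that an obstruction for a Carnot quotient of $\G$ gives one for $\G$.

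\begin{theorem}\label{t-good}
The group $\G$ has no obstruction of any order in either of the following cases.
\begin{enumerate}
\item $\fg$ is a complex Lie algebra and its layers are complex subspaces.
\item $[W,\fg_i]=\fg_{i+1}$ for all $i\ge2$ and all nonzero $W\in\fg_1$. This includes groups of step two and medium-fat groups, that is, groups of step three with $[W,\fg_2]=\fg_3$ for all such $W$.
\end{enumerate}
The absence of obstructions of order $m$ is inherited by products and by Carnot quotients.
\end{theorem}

\begin{proof}
Suppose $\mu=\lim\lambda_\nu\circ\theta_{P_\nu}$ is an obstruction of type $(k,j)$.

In case (1), let $R$ be multiplication by a complex number whose $k$th power is $-1$. The maps $Y\mapsto\theta_P(D^aY)$ are complex linear. Hence $\theta_P\circ\widetilde R=-\theta_P$ on $\ff_{k,j}$ for every $P$, which contradicts \eqref{e-sym}.

In case (2), let $Q\in\mathcal P_m$ be nonconstant. Suppose $\lambda\circ\Ad_{\hat Q(t)}$ vanishes on $\fg_i$ for all $t\in[0,1]$, where $i\ge2$. Differentiating shows that it vanishes on $[Q'(t),\fg_i]$. It therefore vanishes on $\fg_{i+1}$ for all $t$. By induction and compactness,
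\begin{equation}\label{e-goh}
|\lambda|\le C\max_{t\in[0,1]}\big|\lambda\circ\Ad_{\hat Q(t)}|_{\fg_1\oplus\fg_2}\big|
\qquad\text{whenever }\max_{[0,1]}|Q'|=1 .
\end{equation}
On $\ff_{i,0}$ the map $\theta_P$ is a surjection onto $\fg_i$ that does not depend on $P$, and $\theta_P\circ e^{tD}=\Ad_{\hat P(t)}\circ\,\theta_P$ there. Since $\mu\circ e^{tD}=\mu$ vanishes on $\ff_{i,0}$, we get $\lambda_\nu\circ\Ad_{\hat P_\nu(t)}\to0$ uniformly on $[0,1]$. In particular $\lambda_\nu\to0$. As $\mu\neq0$, this forces $r_\nu=\max_{[0,1]}|P_\nu'|\to\infty$.

Apply \eqref{e-goh} to $Q_\nu=P_\nu/r_\nu$ and $\lambda_\nu\circ\delta_{r_\nu}$. This gives $|\lambda_\nu\circ\delta_{r_\nu}|=o(r_\nu^2)$. By \eqref{e-equiv}, on $\ff_{k,j}$ we have
\[
\lambda_\nu\circ\theta_{P_\nu}=r_\nu^{-k}\,\lambda_\nu\circ\delta_{r_\nu}\circ\theta_{Q_\nu}.
\]
This tends to $0$ because $k\ge2$, a contradiction.

Quotients were discussed above. For a product, verify Theorem \ref{t-main}(2) factor by factor. Projection to a factor does not increase the discrepancy.
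\end{proof}

In low step every obstruction is quadratic. It resembles a generalized Legendre--Clebsch condition that holds in the limit.

\begin{proposition}\label{p-quad}
Suppose there are $\lambda_\nu\in\fg^*$, $P_\nu\in\mathcal P_m$, an odd $j\ge1$, and a nonzero semidefinite symmetric form $B$ on $\fg_1$ with the following properties. Writing $A_\nu(t)=\Ad_{\hat P_\nu(t)}$,
\[
\lambda_\nu\big([A_\nu(t)Y,A_\nu(\tau)Y']\big)\to(\tau-t)^jB(Y,Y')\qquad(t,\tau\in\R,\ Y,Y'\in\fg_1),
\]
while $\lambda_\nu$ tends to zero on each vector $A_\nu(t)Y$ and on each bracket of three or more such vectors. Then $\G$ has an obstruction of order $m$. If $s\le4$, every obstruction arises in this way.
\end{proposition}

\begin{proof}
The hypotheses say that $\lambda_\nu\circ\theta_{P_\nu}$ converges to a functional $\mu$ supported on $\ff_{2,j}$ with
\begin{equation}\label{e-B}
\mu([D^aY,D^{j-a}Y'])=(-1)^aj!\,B(Y,Y'),\qquad0\le a\le j.
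\end{equation}
Write $j=2a+1$. No generator has slope $j/2$, so $\mu$ vanishes on $[\ff^{j/2},\ff^{j/2}]$. If $D^aY$ is the $(1,a)$ component of $Z\in\ff^{<j/2}$, then $p_\mu(Z)=\frac12(-1)^aj!\,B(Y,Y)$. Thus $\mu$ is one-sided.

Conversely, let $\mu$ be an obstruction of type $(k,j)$. Since $\theta_P(D^a\fg_1)\subset[\fg,\fg]$ for $a\ge1$, we have $k<s$. For $s\le4$, Lemma \ref{l-mono} gives $k=2$. The identity $\mu\circ D=0$ then gives \eqref{e-B} for some bilinear form $B\ne0$. If $j$ were even, taking $a=j/2$ would contradict Definition \ref{d-obs}(1). So $j$ is odd, and antisymmetry of the bracket makes $B$ symmetric. The formula for $p_\mu$ shows that $B$ is semidefinite.
\end{proof}

\begin{proposition}\label{p-bad}
Every Carnot group of rank two and step at least three has obstructions of all orders. So does every free Carnot group of step at least three.
\end{proposition}

\begin{proof}
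The second assertion follows from the first by passing to a quotient. In rank two, $\fg_2$ is a line. Take $0\ne\lambda\in\fg_3^*$, extended by zero to the other layers, and choose $0\ne W\in\fg_1$ with $\lambda([W,\fg_2])=0$. By the Jacobi identity, $B(Y,Y')=\lambda([Y,[W,Y']])$ is symmetric. Its kernel is $\R W$, so it is nonzero and semidefinite.

Put $P_\nu(t)=\nu tW$ and $\lambda_\nu=\lambda/\nu$. On $\ff_{k,j}$ the map $\theta_{P_\nu}$ takes values in $\fg_{k+j}$ and is proportional to $\nu^j$. Hence $\lambda_\nu\circ\theta_{P_\nu}$ vanishes unless $k+j=3$. It vanishes on $\ff_{1,2}$, tends to zero on $\ff_{3,0}$, and equals $(\tau-t)B(Y,Y')$ on $[e^{tD}Y,e^{\tau D}Y']$. Proposition \ref{p-quad} applies with $j=1$.
\end{proof}

Recall from \cite{JS} that $\G$ is \emph{pliable} if the following holds for each $W\in\fg_1$ and $\eps>0$. Consider the $C^1$ horizontal curves on $[0,1]$ that start at $e$ with velocity $W$ and whose velocity stays within $\eps$ of $W$. Their final positions and velocities fill a neighborhood of $(\exp W,W)$.

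\begin{theorem}\label{t-example}
There is a pliable Carnot group of rank $3$, step $4$ and dimension $8$ in which the statements of Theorem \ref{t-main} hold for $m=1$ and fail for every $m\ge2$.
\end{theorem}

\begin{proof}
Let the layers of $\fg$ have bases $\{Y,X_1,X_2\}$, $\{U_1,U_2,Z_0\}$, $\{Z_1\}$ and $\{Z_2\}$. The nonzero brackets are
\begin{gather*}
[X_1,X_2]=Z_0,\qquad[U_1,X_2]=[X_1,U_2]=Z_1,\qquad[U_1,U_2]=Z_2,\\
[Y,X_i]=U_i,\qquad[Y,Z_0]=2Z_1,\qquad[Y,Z_1]=Z_2 .
\end{gather*}
The first line defines a nilpotent algebra of step two, and the second defines a derivation of it. So the Jacobi identity holds.

\smallskip
\emph{Order one.} Suppose $\mu=\lim\lambda_\nu\circ\theta_{P_\nu}$ is an obstruction of type $(k,j)$ with each $P_\nu'$ constant. Every reflection of the $(X_1,X_2)$ plane extends to an automorphism of $\fg$ that fixes $Y$ and negates $Z_0,Z_1,Z_2$. Choose such an automorphism $R_\nu$ fixing $P_\nu'$. Since $k\ge2$ and $j\ge1$, the map $\theta_{P_\nu}$ sends $\ff_{k,j}$ into $\fg_3\oplus\fg_4$. Hence
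\[
\theta_{P_\nu}\circ\widetilde R_\nu=R_\nu\circ\theta_{P_\nu}=-\theta_{P_\nu}\quad\text{on }\ff_{k,j}.
\]
A subsequential limit of the $R_\nu$ contradicts \eqref{e-sym}.

\smallskip
\emph{Pliability.} Let $(z,W')$ be close to $(\exp W,W)$. Choose $u$ with $u(0)=0$, $u(1)=\pi z$, $u'(0)=W$, $u'(1)=W'$, and $u'$ uniformly close to $W$. Apply Proposition \ref{p-corr} with $m=1$, $P(t)=v(t)=tW$, $\gamma(0)=e$ and $\gamma(1)=z$. The discrepancy is small by \eqref{e-holder}, so this gives the required curve.

\smallskip
\emph{Order two.} For $P(t)=tX_1+t^2X_2$ we have $\hat P(t)=\exp(P(t)+\frac{t^3}6Z_0)$. Therefore
\[
\Ad_{\hat P(t)}Y=Y-tU_1-t^2U_2-\tfrac{t^3}3Z_1,\qquad
\big[\Ad_{\hat P(t)}Y,\Ad_{\hat P(\tau)}Y\big]=\tfrac13(t-\tau)^3Z_2 .
\]
Let $\lambda$ be the coefficient of $Z_2$. The algebra $\fg$ is graded by the number of occurrences of $Y$. The map $\Ad_{\hat P(t)}$ preserves this grading, and $Z_2$ has degree two. So $\lambda\circ\theta_P$ vanishes on $\ff_1$, and on brackets of length two only the displayed bracket contributes. By \eqref{e-equiv}, on brackets of length $k$ we have $\nu^{-2}\lambda\circ\theta_{\nu P}=\nu^{2-k}\lambda\circ\theta_P$. Proposition \ref{p-quad} applies with $\lambda_\nu=\nu^{-2}\lambda$, $P_\nu=\nu P$, $j=3$ and $B$ of rank one.
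\end{proof}

\section{$C^{m,\omega}$ Lusin Approximation}\label{s-lusin}

Let $I$ be a compact interval. Following \cite{PSZ}, a function $f$ on $I$ is $m-1$ times \emph{$L^{1,\omega}$ differentiable} at $x$ if there is a polynomial $Q_x$ of degree at most $m-1$ with
\begin{equation}\label{e-L1}
\int_{x-\rho}^{x+\rho}|f-Q_x|\le C\varphi(\rho)\qquad\text{for }0<\rho<\rho_0 .
\end{equation}
Here $C$ and $\rho_0$ may depend on $x$.

We use the following Euclidean fact \cite[Lemma 4.6 and Proposition 4.8]{PSZ}. Suppose $v$ is absolutely continuous on $I$ and $f=v'$ has this property almost everywhere. Then there are compact sets $K\subset I$, with $|I\setminus K|$ arbitrarily small, on which $C$ and $\rho_0$ are uniform and the polynomials $P_x(t)=v(x)+\int_x^tQ_x$ form a Whitney field of class $C^{m,\omega}$. By Whitney's theorem, the last assertion means that some $u$ with $[u]<\infty$ has Taylor polynomial $P_x$ at each $x\in K$.

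\begin{theorem}\label{t-lusin}
Suppose $\G$ has no obstruction of order $m$. Let $\gamma\colon I\to\G$ be horizontal, and assume that $(\pi\gamma)'$ is $m-1$ times $L^{1,\omega}$ differentiable almost everywhere. Then for every $\eps>0$ some horizontal $C^{m,\omega}$ curve agrees with $\gamma$ outside a set of measure less than $\eps$.
\end{theorem}

\begin{proof}
Apply the fact above to the components of $v=\pi\gamma$, obtaining $K$ and $u$ with $|I\setminus K|<\eps$. For $a<b$ in $K$ with $b-a<\rho_0$, \eqref{e-L1} and Lemma \ref{l-euc}(1) give
\[
\int_a^b|v'-u'|\le\int_a^b|v'-Q_a|+\int_a^b|P_a'-u'|\le M\varphi(b-a).
\]
After enlarging $M$, this holds for the remaining pairs too, since $v'-u'$ is integrable on $I$. Also $\cD(v,\gamma;a,b)=0$, because $\gamma$ is horizontal. Lemma \ref{l-gaps} gives the required curve.
\end{proof}

\section{$C^\infty$ Whitney Extension and Lusin Approximation}\label{s-smooth}

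A smooth curve $\Gamma_0\colon\R\to\G$ has velocity $u'+\xi$, where $u=\pi\Gamma_0$ and $\xi$ takes values in $\fg_2\oplus\dots\oplus\fg_s$. We call $\Gamma_0$ \emph{formally horizontal} on $K$ if $\xi$ vanishes to infinite order on $K$.

In $\Heis$, conditions (1) and (2) of \cite[Theorem 5.1]{PSZ} say exactly that the given jets come from a formally horizontal curve. The next theorem therefore shows that condition (3) there, the area inequality, can be omitted. As in \cite{PSZ}, we use corrections of increasing order on shorter gaps.

\begin{theorem}\label{t-smooth}
Suppose $\G$ has no obstruction of any order. Let $K\subset\R$ be compact, and let $\Gamma_0$ be smooth and formally horizontal on $K$. Then there is a smooth horizontal curve that agrees with $\Gamma_0$ to infinite order on $K$.
\end{theorem}

\begin{proof}
Let $(a,b)$ be a bounded component of $\R\setminus K$, of length $\ell$. The curve $\Gamma_0(a)^{-1}\Gamma_0\,\hat u_a^{-1}$ starts at $e$ and has velocity $\Ad_{\hat u_a}\xi$. On $(a,b)$ this velocity is $O(\ell^n)$ for every $n$, uniformly over the gaps. By \eqref{e-holder}, $\cD(u,\Gamma_0;a,b)=O(\ell^{m+1})$ for every $m$.

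Apply Proposition \ref{p-corr} with $v=u$ and with $P$ the Taylor polynomial of order $m$ of $u$ at $a$. We obtain a correction on $(a,b)$ whose $C^m$ norm is at most $B_m\ell$, where $B_m$ does not depend on the gap. On each gap use the largest $m\le1/\ell$ with $B_m\le\ell^{-1/2}$, or $m=1$ if there is none. For each $n$, the corrections on all but finitely many gaps then have $C^n$ norm at most $\sqrt\ell$. Their supports are disjoint. So their sum $w$ converges in every $C^n$ and vanishes to infinite order on $K$.

Let $\Gamma$ be the horizontal curve with velocity $u'+w'$ that agrees with $\Gamma_0$ at $\min K$. The curve $\zeta=\Gamma_0\Gamma^{-1}$ has velocity $\Ad_\Gamma(\xi-w')$, which vanishes to infinite order on $K$. By construction $\zeta(a)=\zeta(b)$ for each bounded gap. Integrating $\zeta'$ in coordinates, over $K$ and over the gaps separately, gives $\zeta=e$ on $K$. Hence $\zeta$ agrees with $e$ to infinite order on $K$.
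\end{proof}

\begin{theorem}\label{t-smoothlusin}
Suppose $\G$ has no obstruction of any order, and let $\gamma\colon I\to\G$ be horizontal. The following are equivalent.
\begin{enumerate}
\item For every $\eps>0$, some smooth horizontal curve agrees with $\gamma$ outside a set of measure less than $\eps$.
\item For every $\eps>0$, some smooth curve, not necessarily horizontal, agrees with $\gamma$ outside a set of measure less than $\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (2)$\Rightarrow$(1) needs proof. Let $\Gamma_0$ be a curve given by (2). At almost every point of $\{\Gamma_0=\gamma\}$ the two curves have the same derivative, so $\xi=0$ there. All but countably many zeros of $\xi$ are limits of other zeros, and at these $\xi$ vanishes to infinite order. So $\Gamma_0$ is formally horizontal on a compact set $K\subset\{\Gamma_0=\gamma\}$ with $|I\setminus K|<\eps$. Apply Theorem \ref{t-smooth}.
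\end{proof}

\begin{remark}
The hypothesis of \cite[Theorem 6.1]{PSZ} amounts to that of Theorem \ref{t-lusin} for all $m$, with $\omega(t)=t$. It implies (2) in every group without obstructions. Indeed, Theorem \ref{t-lusin} gives $C^m$ curves agreeing with $\gamma$ outside sets of measure less than $2^{-m}\eps$. They all agree with $\gamma$ on a compact set $K$ with no isolated points and $|I\setminus K|<\eps$. Their derivatives on $K$ are therefore compatible and define a Whitney field of class $C^\infty$. This field extends to a smooth curve by \cite{W1}.
\end{remark}

\end{document}
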